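\documentclass{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Zh}{\widehat{\mathbb Z}}
\newcommand{\ph}{\widehat{\pi}_1}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\diag}{\mathrm{diag}}

\title[Turaev--Viro invariants and profinite completions]{On Turaev--Viro invariants, Galois conjugacy, and profinite completions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 57K31; Secondary 57K16, 20E18, 18M20}
\keywords{profinite completion, fusion category, Turaev--Viro invariant}

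\begin{document}

\begin{abstract}
The mapping tori of a Hempel pair have Galois conjugate Turaev--Viro invariants. We determine how far this phenomenon extends. Up to orientation, it holds for all profinitely isomorphic irreducible $3$--manifolds exactly when the spherical fusion category has integer dimensions. For isomorphisms that preserve the fundamental class, it holds exactly when the dimensions are multiquadratic. This decides which $\mathrm{SU}(2)$ and $\mathrm{SO}(3)$ invariants are profinite invariants. We also show that a surface bundle of genus at least two has all its Turaev--Viro invariants in one number field if and only if its monodromy is periodic.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a connected closed oriented $3$--manifold, and let $\ph(M)$ be the profinite completion of its fundamental group. Every spherical fusion category $\cC$ over $\C$ assigns to $M$ a Turaev--Viro invariant $|M|_\cC$ \cite{TV,BW}. The dimensions of the objects of $\cC$ generate a real abelian number field $K_\cC$, the \emph{dimension field} of $\cC$.

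The fundamental class of $M$ has an image $[M]$ in $H_3(\ph(M);\Zh)$. Following \cite{SW}, we call an isomorphism $\Phi\colon\ph(M)\to\ph(N)$ \emph{oriented} if $\Phi_*[M]=[N]$. For aspherical manifolds, one always has $\Phi_*[M]=\delta[N]$ for a unique $\delta\in\Zh^\times$, the \emph{degree} of $\Phi$.

Distinct $3$--manifolds can have isomorphic profinite fundamental groups. Besides lens spaces, there are the Anosov torus bundles of Funar \cite{Fun}, the periodic mapping tori $M_f$ and $M_{f^k}$ of Hempel \cite{Hem}, and the graph manifolds of Wilkes \cite{Wil18}. Xu has recently proved that there are no hyperbolic examples \cite{Xu}. Turaev--Viro invariants react to these pairs in different ways. They separate many lens spaces \cite{Sok}, whereas they agree on Funar's bundles. Liu shows that the $\mathrm{SU}(2)$ invariants $\TV_{r,s}$ and the $\mathrm{SO}(3)$ invariants $\TV'_{r,s}$ separate some Hempel pairs but not others \cite{Liu}. See also \cite{Yang} for surface bundles.

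Behind Liu's examples lies the fact that $|M_f|_\cC$ and $|M_{f^k}|_\cC$ are Galois conjugate. This suggests two general questions. For which categories does a profinite isomorphism change the invariant only by Galois conjugation? For which manifolds can Galois conjugation be realized by changing the manifold?

The first question has the following complete answer. A number field is \emph{multiquadratic} if it is generated by square roots of rational numbers.

\begin{theorem}\label{main_categories}
Let $\cC$ be a spherical fusion category over $\C$. Let $M$ and $N$ range over the irreducible closed oriented $3$--manifolds.
\begin{enumerate}
\item The field $K_\cC$ equals $\Q$ if and only if $|N|_\cC$ is Galois conjugate to $|M|_\cC$ or to $|{-M}|_\cC$ whenever $\ph(M)\cong\ph(N)$.
\item The field $K_\cC$ is multiquadratic if and only if $|N|_\cC$ is Galois conjugate to $|M|_\cC$ whenever there is an oriented isomorphism $\ph(M)\to\ph(N)$.
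\end{enumerate}
In both cases, the conjugation can be taken over $K_\cC$.
\end{theorem}

\begin{corollary}\label{main_su2}
Consider $\TV_{r,s}$ and $\TV'_{r,s}$ as functions on all connected closed oriented $3$--manifolds.
\begin{enumerate}
\item Either function is preserved by all profinite isomorphisms if and only if $r=3$.
\item The function $\TV_{r,s}$ is preserved by all oriented profinite isomorphisms if and only if $r\in\{3,4,5,6,12\}$. For $\TV'_{r,s}$, the condition is $r\in\{3,5\}$.
\end{enumerate}
\end{corollary}

For the second question, write $|M|$ for the function $\cC\mapsto|M|_\cC$, and write $K(M)\subset\C$ for the field generated by its values.

\begin{theorem}\label{main_manifolds}
Let $M$ and $N$ be connected closed oriented $3$--manifolds.
\begin{enumerate}
\item Suppose that $M$ is the mapping torus of a periodic or an Anosov mapping class. Then $K(M)$ is an abelian number field. If $\ph(N)\cong\ph(M)$, then $|N|=\sigma\circ|M|$ for some $\sigma\in\mathrm{Aut}(\C)$.
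\item Suppose that no finite cover of $M$ is such a mapping torus. Then $K(M)$ has infinite degree. If moreover $M$ is not a $\mathrm{Nil}$ manifold, then $K(M)$ contains every real abelian number field, and $|N|=\sigma\circ|M|$ can hold only if $\sigma$ fixes all roots of unity or inverts all of them.
\end{enumerate}
\end{theorem}

In particular, a mapping class $f$ of a closed surface of genus at least two is periodic if and only if $K(M_f)$ is a number field. Detcherry and Kalfagianni conjecture that integrality of the $\mathrm{SO}(3)$ invariants alone tells periodic classes from pseudo-Anosov ones \cite[Section 6]{DK}. Our criterion uses all categories, and it does not settle their conjecture. The manifolds left out of Theorem \ref{main_manifolds} are the semi-bundles that are doubly covered by periodic or Anosov mapping tori.

The main step toward Theorem \ref{main_categories} is a transformation law. For $\kappa\in\Zh^\times$, let $\sigma_\kappa$ be the automorphism of $\Q^{\mathrm{ab}}$ that raises each root of unity to the power $\kappa$. Put
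$$H_\cC=\{\kappa\in\Zh^\times\colon \sigma_\kappa\mbox{ fixes }K_\cC\}.$$
This group contains $-1$.

\begin{theorem}\label{main_law}
Let $M$ and $N$ be aspherical closed oriented $3$--manifolds, and let $\Phi\colon\ph(M)\to\ph(N)$ be an isomorphism of degree $\delta$. Let $U_\delta\subset\Zh^\times$ be the subgroup generated by $-1$, $\delta$, and the squares.
\begin{enumerate}
\item If $M$ has a hyperbolic piece, then $\delta=\pm1$. When $\delta=1$, we have $|N|=|M|$.
\item Otherwise, there is some $\kappa\in U_\delta$ such that
$$|N|_\cC=\sigma_\kappa\left(|M|_\cC\right)$$
for every $\cC$ with $U_\delta\subset H_\cC$.
\end{enumerate}
\end{theorem}

The idea is that the Galois symmetry of modular data \cite{CG,DLN} extends the action of $\mathrm{SL}(2,\Z)$ on the state space of a torus to a semilinear action of $\mathrm{GL}(2,\Zh)$. A profinite isomorphism can therefore act on the states of the pieces of $M$. The use of the congruence property in this context is due to Funar \cite{Fun}, and the description of Seifert pieces by two scale factors is due to Wilkes \cite{Wil17,Wil18}. Hyperbolic pieces are handled by Xu's theorem.

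Sections \ref{Sec-profinite} and \ref{Sec-tv} collect what we need about profinite isomorphisms and Turaev--Viro invariants. Theorem \ref{main_law} is proved in Section \ref{Sec-calculation}. Theorem \ref{main_categories} and Corollary \ref{main_su2} are proved in Section \ref{Sec-lens}, and Theorem \ref{main_manifolds} in Section \ref{Sec-fields}. Section \ref{Sec-examples} gives examples.

\section{Profinite isomorphisms}\label{Sec-profinite}

We refer to \cite{AFW} for $3$--manifold topology. Since $3$--manifold groups are good in the sense of Serre, $H_3(\ph(M);\Zh)$ is freely generated over $\Zh$ by $[M]$ when $M$ is aspherical. This justifies the definition of degree. Throughout, a prime marks the object in the target that corresponds to a given object in the source.

\begin{lemma}\label{known}
Let $M$ and $N$ be connected closed oriented $3$--manifolds, and let $\Phi\colon\ph(M)\to\ph(N)$ be an isomorphism.
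\begin{enumerate}
\item The manifolds have equally many summands $S^2\times S^1$. Up to conjugacy, $\Phi$ matches the profinite groups of their irreducible summands.
\item If $M$ is geometric, $N$ has the same geometry. If this geometry is Euclidean or $\mathrm{Nil}$, or if $M$ is a circle bundle over an orientable surface, then $N$ is homeomorphic to $M$.
\item If $M$ is irreducible and not geometric, $\Phi$ induces an equivariant isomorphism between the profinite Bass--Serre trees of the JSJ decompositions. Hyperbolic pieces correspond to hyperbolic pieces.
\end{enumerate}
\end{lemma}

See \cite{WZ19} for the first and the third statements, and \cite{WZ17,Wil17} for the second. In the first statement, a relation $\Phi_*[M]=\delta[N]$ passes to each irreducible summand, as one sees by retracting onto its free factor.

\begin{lemma}\label{xu}
Any isomorphism between the profinite fundamental groups of orientable finite-volume hyperbolic $3$--manifolds is induced by a homeomorphism, up to an inner automorphism. Moreover, the closures of the cusp subgroups form a malnormal family.
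\end{lemma}

The first assertion is Xu's theorem \cite{Xu} combined with Mostow rigidity. The second is proved in \cite[Section 4]{WZ17}.

In the situation of Lemma \ref{known}(3), each JSJ torus $T$ acquires an isomorphism
$$P_T\colon H_1(T;\Zh)\to H_1(T';\Zh).$$
We compute its determinant by orienting $T$ and $T'$ as boundary components of corresponding pieces.

\begin{lemma}\label{determinant}
Every $P_T$ has determinant $\deg\Phi$. If $M$ is irreducible with a hyperbolic piece, then $\deg\Phi=\pm1$, and the maps $P_T$ on the boundary of that piece are induced by a homeomorphism of the piece.
\end{lemma}

\begin{proof}
The chain complex $0\to\Zh[[E]]\to\Zh[[V]]\to\Zh\to0$ of the profinite tree gives a connecting map $H_3(\ph(M);\Zh)\to\bigoplus_TH_2(T;\Zh)$. By comparison with the discrete Mayer--Vietoris sequence, it sends $[M]$ to the sum of the classes $[T]$. It commutes with $\Phi_*$, which proves the first assertion. The rest follows from Lemma \ref{xu}. Here malnormality ensures that the maps on the cusp subgroups do not depend on the conjugating elements.
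\end{proof}

Let $X$ be a compact oriented Seifert fiber space. Remove fibered neighborhoods of the singular fibers and of one regular fiber. What remains is a circle bundle over a surface $F$ with boundary, and we choose a section of it. Each boundary torus $T_j$ of this bundle gets a positive basis $(h_j,s_j)$, consisting of a fiber and a section curve. If $F$ is orientable, we orient the fibers coherently. Otherwise, each basis may be replaced by its negative. The removed solid tori have meridians $a_js_j+b_jh_j$, with $a_j\geq1$.

The next lemma is essentially due to Wilkes \cite{Wil17,Wil18}. We give a proof that keeps track of the degree.

\begin{lemma}\label{seifert}
Let $X$ and $X'$ be as above, with hyperbolic base orbifolds. Let $\Phi\colon\ph(X)\to\ph(X')$ be an isomorphism that matches the boundary subgroups up to conjugacy, by given maps $P_T$. Then $F\cong F'$. After indexing and choosing signs suitably, there are $\lambda,\mu\in\Zh^\times$ and $x_j\in\Zh$ such that the maps
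\begin{equation}\label{scales}
P_j(h_j)=\lambda h'_j,\qquad P_j(s_j)=\mu s'_j+x_jh'_j,\qquad\mbox{with }\sum_jx_j=0,
\end{equation}
agree with the given ones on $\partial X$, and send each meridian to $\mu$ times the corresponding meridian. If $X$ is closed, $\deg\Phi=\lambda\mu$.
\end{lemma}

\begin{proof}
The closure of the fiber subgroup is isomorphic to $\Zh$, and it is preserved by $\Phi$ \cite{Wil17}. It is central exactly when the base is orientable. Assume first that this is the case, and write $\Phi(h)=(h')^\lambda$.

The induced isomorphism of profinite orbifold groups matches the cone point subgroups up to conjugacy \cite[Theorem 5.1]{BCR}. Hence we may assume $a_j=a'_j$, and the genera agree by abelianization. Each $\Phi(s_j)$ is conjugate to some $(s'_j)^{m_j}(h')^{x_j}$. On $\partial X$, we take the expression given by $P_T$.

Let $G$ be the product of $\Zh$, generated by $h$, with the free profinite group on the handle generators $u_i,v_i$ and all the $s_j$. Then $\ph(X)=G/Q$, where $Q$ is normally generated by
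$$R=\prod_i[u_i,v_i]\cdot\prod_js_j$$
and by the meridians $r_j=s_j^{a_j}h^{b_j}$. Lift $\Phi$ to $\tilde\Phi\colon G\to G'$ using the above expressions. Modulo the closure of $[G',Q']$, the subgroup $Q'$ is central, so
$$\tilde\Phi(R)\equiv(R')^\mu\prod_j(r'_j)^{y_j}$$
for some $\mu,y_j\in\Zh$. For each removed fiber, replace $(m_j,x_j)$ with $(m_j-a_jy_j,\,x_j-b'_jy_j)$. This gives another lift, with $\tilde\Phi(R)\equiv(R')^\mu$. Abelianizing $G'$, we find $m_j=\mu$ for all $j$, and $\sum_jx_j=0$. The relation $\Phi(r_j)=1$ now reads
\begin{equation}\label{meridian}
a_jx_j+\lambda b_j=\mu b'_j,
\end{equation}
which is the assertion about meridians. If $\partial X\neq\emptyset$, then $\mu$ is a unit because $P_T$ is invertible.

If $X$ is closed, let $d$ be the least common multiple of the $a_j$. By Hopf's formula, $R^d\prod_js_j^{-d}$ represents a class $z$ in the second homology of the profinite orbifold group. The congruences above give $\Phi_*z=\mu z'$. The Gysin map is natural, and it sends $z\otimes h$ to $d[X]$ up to a universal sign. Therefore $\deg\Phi=\lambda\mu$, and $\mu$ is again a unit.

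If the base is non-orientable, apply the above to the double covers defined by the centralizers of the fibers, with the lifted sections. Each $T_j$ has two lifts, and $\Phi$ respects these pairs. Fix the signs of the bases by choosing one lift of $T_j$ and the corresponding lift of $T'_j$. The deck transformation reverses both the fiber and the base. So the two lifts have the same $x_j$: on $\partial X$ because they share the map $P_T$, and elsewhere by (\ref{meridian}). Thus $2\sum_jx_j=0$, and $\Zh$ has no torsion. The degree is unchanged in the double cover.
\end{proof}

Let $W$ be the orientable twisted interval bundle over the Klein bottle. Conjugation in $\pi_1(W)$ induces an involution $\tau$ of $H_1(\partial W)$, with an eigenbasis $(h,s)$ such that $\tau h=-h$ and $\tau s=s$. The space $W$ is a circle bundle over the M\"obius band, with fiber $h$ and section curve $s$. It is also Seifert fibered over a disk with singular fibers $(2,1)$ and $(2,-1)$, and then the fiber is $s$ and the section curve is $\pm h$. Any isomorphism $H_1(\partial W;\Zh)\to H_1(\partial W';\Zh)$ that intertwines $\tau$ and $\tau'$ has the form $h\mapsto\lambda h'$, $s\mapsto\mu s'$.

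\begin{lemma}\label{sol}
Let $M$ be a $\mathrm{Sol}$ manifold, and let $\Phi\colon\ph(M)\to\ph(N)$ have degree $\delta$.
\begin{enumerate}
\item If $M$ is a torus bundle with monodromy $A$, then $N$ is a torus bundle with monodromy $PAP^{-1}$, for some $P\in\mathrm{GL}(2,\Zh)$ with $\det P=\pm\delta$.
\item Otherwise, $M=W_1\cup_TW_2$ and $N=W'_1\cup_{T'}W'_2$. There is an isomorphism $P\colon H_1(T;\Zh)\to H_1(T';\Zh)$ with $\det P=\pm\delta$ and $P\tau_i=\tau'_iP$ for $i=1,2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first Betti number tells the two types apart. In the first case, let $B$ be the monodromy of $N$. The isomorphism $\Phi$ induces a matrix $P$ on the fiber group and a unit $\nu$ on the base group, with $PAP^{-1}=B^\nu$ and $\nu\det P=\pm\delta$. The torsion in the first homology of the bundles and of their cyclic double covers shows $\mathrm{tr}\,A=\mathrm{tr}\,B$.

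Fix a prime $p$. The element $B^\nu$ of $\Q_p[B]$ has the same characteristic polynomial as $B$, so it equals $B^\eta$ with $\eta=\pm1$. As $B$ has infinite order, the $p$--adic component of $\nu$ is $\eta$. If $\eta=-1$, multiply the $p$--adic component of $P$ on the left by a matrix of determinant $-1$ that conjugates $B^{-1}$ to $B$. To find one, write $B=c+p^kB_0$ with $c\in\Z_p$ and $B_0$ non-scalar modulo $p$. Then $\Z_p^2\cong\Z_p[B_0]$, and the standard involution of this quadratic ring will do. Making this change at all such primes proves (1).

In the second case, apply the above to the unique double covers with positive first Betti number. Here $A=\tau_1\tau_2$ and $B=\tau'_1\tau'_2$. The quotient of $\ph(N)$ by the fiber group is the profinite dihedral group, which has two conjugacy classes of reflections. After composing $\Phi$ with an inner automorphism and renumbering, we may assume $P\tau_1=\tau'_1P$. Now use $\tau'_1$ as the correcting matrix.
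\end{proof}

\section{Turaev--Viro invariants}\label{Sec-tv}

\subsection{States on tori}
The invariant $|\cdot|_\cC$ extends to a TQFT $\mathcal Z$, which is the Reshetikhin--Turaev theory of the Drinfeld center of $\cC$ \cite{TVi}. Let $I$ index the simple objects of the center, with unit $0$ and dimensions $d_i$. Put $S_{0i}=d_i/\dim\cC$. These numbers generate $K_\cC$, because the forgetful functor preserves dimensions and its adjoint multiplies them by $\dim\cC$. They are real and cyclotomic \cite{ENO}.

A positive basis $(m,l)$ of $H_1(T)$ determines a basis $(e_i)_{i\in I}$ of $\mathcal Z(T)$. The vector $e_i$ is the solid torus with meridian $m$, whose core is oriented and framed by $l$ and colored by $i$. The basis of $\mathcal Z(-T)$ determined by $(m,-l)$ is the dual basis. In particular, the state of a solid torus is $e_0$. For a connected oriented surface $F$ with $b$ boundary circles, the Verlinde formula gives
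\begin{equation}\label{product}
\mathcal Z(F\times S^1)=\sum_{i\in I}S_{0i}^{\chi(F)}\,e_i^{\otimes b},
\end{equation}
with respect to the fiber--section bases $(h_j,s_j)$.

Let $\rho$ be the action of $\mathrm{SL}(2,\Z)$ on $\mathcal Z(T)$, and write
$$\mathsf{t}=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad
\mathsf{s}=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad
\mathsf{d}_\lambda=\begin{pmatrix}\lambda&0\\0&1\end{pmatrix}.$$
The matrix $\rho(\mathsf t)$ is diagonal and fixes $e_0$, and $\rho(\mathsf s^{\pm1})e_0=\sum_iS_{0i}e_i$.

\subsection{Galois symmetry}

\begin{lemma}\label{galois}
For some integer $n\geq2$, the representation $\rho$ factors through $\mathrm{SL}(2,\Z/n\Z)$ and has entries in $\Q(e^{2\pi\sqrt{-1}/n})$. For any $\lambda\in\Zh^\times$ and $A\in\mathrm{SL}(2,\Zh)$,
$$\sigma_\lambda(\rho(A))=\rho(\mathsf d_\lambda A\mathsf d_\lambda^{-1}).$$
Moreover, $\rho(\diag(\lambda,\lambda^{-1}))$ is a signed permutation matrix.
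\end{lemma}

The congruence property is due to Ng and Schauenburg \cite{NS}. For the rest, see \cite{CG} and \cite[Theorem II]{DLN}. We call any such $n$ a \emph{level} of $\cC$.

By Lemma \ref{galois}, $\rho$ extends to a semilinear action of $\mathrm{GL}(2,\Zh)$ on the $\Q^{\mathrm{ab}}$--span of the $e_i$, in which $\mathsf d_\lambda$ applies $\sigma_\lambda$ to the coordinates. So any isomorphism $P\colon H_1(T;\Zh)\to H_1(T';\Zh)$ induces a $\sigma_{\det P}$--semilinear map $P_*$ between these spans, independent of the chosen bases. The gluing pairing between $\mathcal Z(T)$ and $\mathcal Z(-T)$ satisfies
\begin{equation}\label{pairing}
\langle P_*v,P_*w\rangle=\sigma_{\det P}\langle v,w\rangle.
\end{equation}
Indeed, this holds for $\mathrm{SL}(2,\Z)$ by naturality, for $\mathrm{SL}(2,\Zh)$ by the congruence property, and for $\mathsf d_\lambda$ by inspection.

\begin{lemma}\label{stabilizers}\
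\begin{enumerate}
\item An upper triangular matrix in $\mathrm{GL}(2,\Zh)$ fixes $e_0$ if and only if its lower right entry lies in $H_\cC$.
\item Maps of the form (\ref{scales}) preserve the vector (\ref{product}) if $\lambda\in H_\cC$.
\end{enumerate}
\end{lemma}

\begin{proof}
The matrices $\mathsf t^x$ and $\mathsf d_\lambda$ fix $e_0$. The matrix $\diag(1,\mu)=\mathsf s\mathsf d_\mu\mathsf s^{-1}$ fixes $e_0$ exactly when $\sigma_\mu$ fixes every $S_{0i}$. This proves (1).

For (2), write $P_j=\mathsf t^{x_j/\mu}\cdot\mathsf d_\lambda\cdot\diag(1,\mu)$. The first factors together fix each $e_i^{\otimes b}$, since $\sum_jx_j=0$. The second factors fix (\ref{product}), since $\lambda\in H_\cC$. The third factor acts as $\sigma_\mu$ followed by a signed permutation $e_i\mapsto\epsilon_ie_{\pi(i)}$. It fixes $\rho(\mathsf s)e_0$, so $\sigma_\mu(S_{0i})=\epsilon_iS_{0\pi(i)}$. Hence the third factors send the $i$--th term of (\ref{product}) to $\epsilon_i^{\chi(F)+b}$ times the $\pi(i)$--th term, and $\chi(F)+b$ is even.
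\end{proof}

\subsection{Finite covers}
The following lemma combines Dijkgraaf--Witten invariants \cite{DW} with permutation orbifolds \cite{Ban}, in the form of a graded state sum \cite{TVh}. The counting argument is the usual one by which finite quotients determine a profinite completion.

\begin{lemma}\label{covers}
Suppose $|N|=\sigma\circ|M|$, where $\sigma\in\mathrm{Aut}(\C)$ restricts to $\sigma_\kappa$. Then there is an isomorphism $\Psi\colon\ph(N)\to\ph(M)$ with $\Psi_*[N]=\kappa[M]$, such that $|\tilde N|=\sigma\circ|\tilde M|$ for all finite covers $\tilde N$ and $\tilde M$ that correspond under $\Psi$.
\end{lemma}

\begin{proof}
Fix a finite group $G$, finite $G$--sets $X_1,\dots,X_J$, and spherical fusion categories $\cC_1,\dots,\cC_J$. For $f\colon\pi_1(M)\to G$, let $M_{f,j}$ be the cover with fiber $X_j$.

Take integers $k_j\geq0$ and a class $\omega\in H^3(G;\C^\times)=\mathrm{Hom}(H_3(G),\C^\times)$. Let $\mathcal B$ be the Deligne product of $k_j$ copies of $\cC_j$ for each $j$ and each point of $X_j$. The group $G$ acts on $\mathcal B$ by permuting factors. Both $\mathcal B\rtimes G$ and $\mathrm{Vec}_G^\omega$ are $G$--graded spherical fusion categories. Let $\mathcal D$ be the subcategory of their product where the two gradings agree.

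Triangulate $M$ with $v$ vertices. A $\mathcal D$--coloring consists of a flat $G$--connection, with some holonomy $f$, together with $k_j$ independent $\cC_j$--colorings of each $M_{f,j}$. The weight of a simplex is the product of the weights of its lifts, with one more factor from $\omega$ for each tetrahedron. We have $\dim\mathcal D=|G|\dim\mathcal B$, and each $f$ arises from $|G|^{v-1}$ connections. Therefore,
\begin{equation}\label{moments}
|G|\cdot|M|_{\mathcal D}=\sum_{f\colon\pi_1(M)\to G}\omega(f_*[M])\prod_j|M_{f,j}|_{\cC_j}^{k_j}.
\end{equation}

By hypothesis, $\sigma$ carries this sum to the sum for $N$. By induction over the subgroups of $G$, the same holds for the sums over epimorphisms. The functions $\omega(x)\prod_jz_j^{k_j}$ span a unital algebra that separates the points of $H_3(G)\times\C^J$. So for each epimorphism $f$, there is an epimorphism $f'\colon\pi_1(N)\to G$ with
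$$f'_*[N]=\kappa f_*[M],\qquad|N_{f',j}|_{\cC_j}=\sigma\left(|M_{f,j}|_{\cC_j}\right)\mbox{ for all }j.$$
There are only finitely many candidates $f'$, so some $f'$ works for all $G$--sets and all categories at once.

As $f$ runs over the finite quotients of $\pi_1(M)$, the sets of such $f'$ form an inverse system of nonempty finite sets. A point of the limit is an epimorphism $\Psi$ with the required properties. By symmetry, there is also an epimorphism in the other direction. Since finitely generated profinite groups are Hopfian, $\Psi$ is an isomorphism.
\end{proof}

\section{Calculation}\label{Sec-calculation}

In this section we prove Theorem \ref{main_law}.

Suppose that $M$ and $N$ are cut along tori into blocks, with isomorphic dual graphs. A \emph{matching of determinant $\kappa$} assigns to each torus an isomorphism $P_T\colon H_1(T;\Zh)\to H_1(T';\Zh)$ of determinant $\kappa$. We say that a block \emph{has scale} $\lambda$ in either of two cases.
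\begin{itemize}
\item The block and its partner are solid tori, $P_T$ preserves the span of the meridian, and it multiplies the class of the core by $\pm\lambda$.
\item The block and its partner are copies of $F\times S^1$, with $F$ oriented, and the maps on the boundary have the form (\ref{scales}).
\end{itemize}
Multiplying every $P_T$ by a unit $\nu$ multiplies the scales by $\nu$ and the determinant by $\nu^2$.

\begin{lemma}\label{matching}
Given a matching of determinant $\kappa$ in which every block has a scale in $H_\cC$, we have $|M|_\cC\in\Q^{\mathrm{ab}}$ and
$$|N|_\cC=\sigma_\kappa\left(|M|_\cC\right).$$
If $\kappa=1$, the equality $|N|_\cC=|M|_\cC$ still holds when we also allow blocks whose boundary maps come from an orientation-preserving homeomorphism of the block.
\end{lemma}

\begin{proof}
By Lemma \ref{stabilizers}, the maps $(P_T)_*$ carry the state of each block to the state of its partner. The invariant is the contraction of these states along the tori, so (\ref{pairing}) gives the formula. If $\kappa=1$, the maps $(P_T)_*$ are linear and extend to the complex state spaces. They preserve the states of the additional blocks by naturality.
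\end{proof}

Consider a Seifert piece as in Lemma \ref{seifert}. If its base is orientable, it splits into a product block and solid tori, all of scale $\lambda$. For the solid tori, this is because the meridian is multiplied by $\mu$, while the determinant is $\lambda\mu$.

Consider next a copy of $W$ with the boundary map $h\mapsto\lambda h'$, $s\mapsto\mu s'$. Use its fibration over the disk, so that $\lambda$ and $\mu$ exchange roles. At the singular fibers $(2,\pm1)$, equation (\ref{meridian}) is solved by $x=\pm(\lambda-\mu)/2$. These solutions lie in $\Zh$ and add up to zero. So $W$ splits into blocks of scale $\mu$.

Finally, suppose that the surface $F$ in Lemma \ref{seifert} is non-orientable. Sliding a boundary circle along a one-sided curve reverses its orientation. Hence we can remove M\"obius bands from $F$ so as to leave a planar surface over which the chosen fibers $h_j$ are coherent. Do the same for $F'$, and use $\diag(\lambda,\mu)$ on the new tori. The parts over the M\"obius bands are copies of $W$.

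In all three cases, \emph{the piece splits into blocks whose scales are $\lambda$ or $\mu$}. The same splitting applies to the identity map from any closed Seifert fiber space $M$ to $-M$, with $(\lambda,\mu)=(1,-1)$. It gives
\begin{equation}\label{reverse}
|{-M}|_\cC=\sigma_{-1}\left(|M|_\cC\right)\qquad\mbox{for Seifert fibered }M.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main_law}]
If $M$ is hyperbolic, apply Lemma \ref{xu}. If $M$ is Euclidean or $\mathrm{Nil}$, apply Lemma \ref{known}(2) and (\ref{reverse}). If $M$ is an Anosov bundle, Lemma \ref{sol} gives
\begin{equation}\label{anosov}
|N|_\cC=\mathrm{tr}\,\rho(PAP^{-1})=\sigma_{\det P}\left(\mathrm{tr}\,\rho(A)\right)=\sigma_{\det P}\left(|M|_\cC\right).
\end{equation}

In the remaining cases, $M$ is Seifert fibered over a hyperbolic orbifold, or a $\mathrm{Sol}$ semi-bundle, or not geometric. It is a union of hyperbolic pieces, Seifert pieces with hyperbolic base, and copies of $W$. Lemmas \ref{determinant} and \ref{sol} provide maps $P_T$ on the tori between the pieces. They have a common determinant, which is $\delta$, or possibly $-\delta$ in the $\mathrm{Sol}$ case. Each non-hyperbolic piece $X$ has factors $\lambda_X,\mu_X$ whose product is this determinant. For a JSJ piece $W$, note that $P_T$ intertwines the involutions, since it extends to $\ph(W)$.

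Suppose that two such pieces $X$ and $Y$ meet along a torus. Their fibers have nonzero intersection number, and
$$\pm\delta\,(h_X\cdot h_Y)=\lambda_X\lambda_Y\,(h'_X\cdot h'_Y).$$
Two integers that differ by a unit of $\Zh$ agree up to sign. Therefore,
\begin{equation}\label{adjacent}
\lambda_X\lambda_Y=\pm\delta.
\end{equation}

If $M$ has a hyperbolic piece, then $\delta=\pm1$ by Lemma \ref{determinant}. Assume $\delta=1$. The maps on the boundary of each hyperbolic piece come from an orientation-preserving homeomorphism. In particular they are integral, so $\lambda_X=\pm1$ for every adjacent Seifert piece $X$. By (\ref{adjacent}) and connectedness, all $\lambda_X$ and $\mu_X$ are $\pm1$. Lemma \ref{matching} now gives $|N|=|M|$.

If $M$ has no hyperbolic piece, put $\nu=\lambda_{X_0}$ for some piece $X_0$. By (\ref{adjacent}), every $\lambda_X$ and every $\mu_X$ is $\pm\nu$ or $\pm\delta\nu^{-1}$. Split the pieces into blocks, and multiply the resulting matching by $\nu$. Its scales become $\pm\nu^2$ and $\pm\delta$, and its determinant becomes $\kappa=\pm\delta\nu^2$. All of these lie in $U_\delta$, so Lemma \ref{matching} applies.
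\end{proof}

\section{Lens spaces and the dimension field}\label{Sec-lens}

\begin{lemma}\label{lens}
Let $\kappa\in\Zh^\times$.
\begin{enumerate}
\item If $\kappa\in H_\cC$ and $q'\equiv\kappa q\bmod p$, then $|L(p,q')|_\cC=\sigma_\kappa(|L(p,q)|_\cC)$.
\item Let $n$ be a level of $\cC$, and let $q\equiv\kappa\bmod n$. With either orientation, $|L(n,q)|_\cC=1$ holds if and only if $\kappa\in H_\cC$.
\end{enumerate}
\end{lemma}

\begin{proof}
The two meridians on the Heegaard torus of $L(p,q)$ are $m_1=m$ and $m_2=qm+pl$. Define
\begin{equation}\label{lens_matching}
P(m)=\kappa m',\qquad P(l)=l'+\frac{q'-\kappa q}{p}\,m'.
\end{equation}
Then $P(m_1)=\kappa m'_1$ and $P(m_2)=m'_2$. This is a matching of determinant $\kappa$, with scales $1$ and $\kappa$. Lemma \ref{matching} gives (1).

For (2), choose a matrix in $\mathrm{SL}(2,\Z)$ that sends $m_1$ to $m_2$. Modulo $n$, it is upper triangular with diagonal $(q,q^{-1})$. It therefore sends $e_0$ to some $\pm e_i$, and the invariant is the coefficient of $e_0$ in this vector. The coefficient is $1$ exactly when $e_0$ is fixed. Now apply Lemma \ref{stabilizers}(1), and (\ref{reverse}) for the other orientation.
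\end{proof}

\begin{proof}[Proof of Theorem \ref{main_categories}]
The field $K_\cC$ equals $\Q$ exactly when $H_\cC=\Zh^\times$. It is multiquadratic exactly when $H_\cC$ contains all squares. Recall also from the homotopy classification of lens spaces that the groups of $L(p,q)$ and $L(p,q')$ admit an oriented isomorphism exactly when $q'/q$ is a square modulo $p$.

Suppose that the condition on $K_\cC$ holds. For aspherical manifolds, the conjugacy follows from Theorem \ref{main_law}. If $M$ has a hyperbolic piece and $\delta=-1$, we apply that theorem to $-M$. For lens spaces, the conjugacy follows from Lemma \ref{lens}(1). Any other irreducible manifold is spherical and determined by its fundamental group \cite[Chapter 2]{AFW}, so (\ref{reverse}) applies. In every case, the two values are equal, or are related by $\sigma_\kappa$ with $\kappa\in H_\cC$.

Conversely, let $n$ be a level of $\cC$. We have $|{\pm L(n,1)}|_\cC=1$, and this number has no other conjugates. By Lemma \ref{lens}(2), comparing $L(n,1)$ with the spaces $L(n,q)$ shows that $H_\cC$ contains every unit in case (1), and every square in case (2).
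\end{proof}

\begin{proof}[Proof of Corollary \ref{main_su2}]
The invariant $\TV_{r,s}$ comes from the Temperley--Lieb fusion category with loop value $-2\cos(\pi s/r)$, and $\TV'_{r,s}$ comes from its even part. In both cases the dimension field is $\Q(\cos(\pi/r))$. By the state sum, the values lie in this field and do not depend on orientation \cite[Section 3]{Liu}. So conjugacy over $K_\cC$ means equality. Equality passes from irreducible manifolds to all manifolds, by Lemma \ref{known}(1) and the formula $|M_1\#M_2|_\cC=|M_1|_\cC|M_2|_\cC/|S^3|_\cC$.

The field $\Q(\cos(\pi/r))$ equals $\Q$ only for $r=3$. It is multiquadratic exactly when every unit modulo $2r$ has square $\pm1$. If $3$ or $4$ divides $2r$, then $-1$ is not a square, and the condition says that $2r$ divides $24$. Otherwise it says $r=5$.
\end{proof}

\section{Fields of values}\label{Sec-fields}

In this section we prove Theorem \ref{main_manifolds}.

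\subsection{Periodic and Anosov mapping tori}
If $f$ has order $d$, then $|M_f|_\cC$ is the trace of an operator whose $d$--th power is the identity. Hence $K(M_f)$ lies in the $d$--th cyclotomic field. Suppose $\ph(N)\cong\ph(M_f)$. If the fiber has genus at most one, then $N\cong\pm M_f$, and (\ref{reverse}) applies. Otherwise, the base orbifold is orientable and hyperbolic, so Lemma \ref{seifert} gives a matching all of whose scales equal $\lambda$. After multiplying it by $\lambda^{-1}$, we can apply Lemma \ref{matching} to every category.

Let $M$ be a torus bundle with Anosov monodromy $A$. The assertion about $N$ is (\ref{anosov}). The same calculation shows that $\sigma_{\det P}$ fixes $K(M)\subset\Q^{\mathrm{ab}}$ for every unit $P$ of $\Zh[A]$. These determinants include all squares. They also include the whole factor $\Z_p^\times$ for each prime $p$ not dividing $(\mathrm{tr}\,A)^2-4$. So they form an open subgroup of $\Zh^\times$, and $K(M)$ has finite degree. This proves the first statement.

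\subsection{Reduction to plumbings}
Assume the hypothesis of the second statement. Suppose $|N|=\sigma\circ|M|$, where $\sigma$ restricts to $\sigma_\kappa$. We show that $\kappa=\pm1$, unless $M$ is a $\mathrm{Nil}$ manifold. In that case, we show that $\sigma$ fixes $\sqrt p$ for an infinite set of primes $p$ that depends only on $M$. The assertions about $K(M)$ follow by taking $N=M$ and $\sigma\in\mathrm{Aut}(\C/K(M))$.

If some summand of $M$ has a hyperbolic piece, Lemma \ref{covers} gives an isomorphism of degree $\kappa$ onto the profinite group of that summand. Then $\kappa=\pm1$ by Lemma \ref{determinant}. From now on, assume that there are no hyperbolic pieces. Fix $r\geq5$ and write $\TV=\TV_{r,1}$.

Call a manifold \emph{plumbed} if it is obtained by plumbing circle bundles over closed oriented surfaces along a finite connected graph. We require each genus $g_v$ to be at least $1$, and at least $2$ if the graph has an edge. Every aspherical manifold without hyperbolic pieces is finitely covered by a plumbed manifold or an Anosov bundle; see \cite{LW} for the non-geometric case. Plumbed manifolds are determined by their profinite groups, up to homeomorphism; see Lemma \ref{known}(2) and \cite[Section 3]{Wil19}.

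Call a manifold \emph{standard} if each of its prime summands is $S^2\times S^1$, or plumbed, or an Anosov bundle whose monodromy is trivial modulo a fixed level of $\TV$. We include $S^3$. An Anosov summand of this kind has $\TV=(r-1)^2$, and so does any manifold with the same profinite group, by (\ref{anosov}).

Every finite cover of $M$ has a further standard cover, assembled from suitable covers of its summands. By Lemmas \ref{covers} and \ref{known}(1), and the preceding remarks,
\begin{equation}\label{fixed}
\sigma\left(\TV(\tilde M)\right)=\TV(\tilde M)\qquad\mbox{for every standard cover }\tilde M\mbox{ of }M.
\end{equation}

Suppose that $\tilde M$ has $k$ aspherical summands $M_1,\dots,M_k$ and $l$ summands $S^2\times S^1$. Put $n=k+l-1$. For $1\leq i,j\leq r-1$, write
$$S_{ij}=\sqrt{2/r}\,\sin(\pi ij/r),\qquad\theta_j=e^{\pi\sqrt{-1}(j^2-1)/2r},\qquad a=S_{11}.$$
Since $\TV(S^3)=a^2$, we have $\TV(\tilde M)=a^{-2n}\prod_i\TV(M_i)$. For a plumbed summand with Euler numbers $e_v$, the $\mathrm{SU}(2)$ version of (\ref{product}) gives the usual formula
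\begin{equation}\label{plumbing}
\TV(M_i)=\Big|\sum_c\prod_vS_{1c(v)}^{\chi_v}\theta_{c(v)}^{e_v}\prod_{uv}S_{c(u)c(v)}\Big|^2.
\end{equation}
Here $c$ runs over the colorings of the vertices by $1,\dots,r-1$, the last product is over the edges, and $\chi_v=2-2g_v-\deg v$. Note that $\sigma$ carries $S_{ij}^2$ to the square of
$$S^\kappa_{ij}=\sqrt{2/r}\,\left|\sin(\pi\kappa ij/r)\right|,$$
where $\kappa$ is read modulo $r$. We have $S^\kappa_{1j}\geq a$, with equality exactly when $\kappa j\equiv\pm1\bmod r$. Let $\kappa^*\in\{1,\dots,r-1\}$ be the inverse of $\kappa$ modulo $r$.

If $k=0$, our hypothesis gives $n\neq0$. Then (\ref{fixed}) says $S_{11}^\kappa=a$, so $\kappa\equiv\pm1\bmod r$. As $r$ is arbitrary, $\kappa=\pm1$. We assume $k\geq1$ below.

\subsection{Essential spheres and tori}
Let $E$ be the total number of edges in the plumbed summands of $\tilde M$, and put $\chi=\sum_v\chi_v$. Suppose that $n>0$ or $E>0$.

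In each vertex piece, take a vertical torus over a non-separating curve of the closed base surface. In each Anosov summand, take a fiber. Let $\tilde M_m$ be the $m$--fold cyclic cover dual to the union of these tori. It is standard, and it has the same vertices. Each edge is replaced by $m$ parallel edges, and $n$, $\chi_v$, and $e_v$ are multiplied by $m$. If $4r$ divides $m$, all signs and phases disappear from (\ref{plumbing}), and
$$\TV(\tilde M_m)=C\cdot a^{-2mn}\Big(\sum_cw_1(c)^m\Big)^2,\qquad
w_\kappa(c)=\prod_v\big(S^\kappa_{1c(v)}\big)^{\chi_v}\prod_{uv}S^\kappa_{c(u)c(v)}.$$
Here $c$ colors the vertices of all the plumbed summands, and $C$ is a positive integer independent of $m$. Applying $\sigma$ replaces $a$ with $S_{11}^\kappa$, and $w_1$ with $w_\kappa$. Take $2m$--th roots in (\ref{fixed}) and let $m\to\infty$. We obtain
\begin{equation}\label{growth}
\max_cw_\kappa(c)=\left(S^\kappa_{11}/a\right)^n\cdot\max_cw_1(c).
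\end{equation}

The ratio $S_{ij}/S_{1j}$ is an eigenvalue of a fusion matrix whose Perron--Frobenius eigenvalue is $S_{1i}/a$. Hence $|S_{ij}|\leq S_{1i}S_{1j}/a$. Since $g_v\geq1$, it follows that
$$w_1(c)\leq a^{-E}\prod_vS_{1c(v)}^{2-2g_v}\leq a^{\chi+E},$$
with equality for the constant coloring $1$. Using the constant coloring $\kappa^*$ for the lower bound, and $S^\kappa_{ij}\leq1$ for the upper bound, we also have
$$a^\chi S_{1\kappa^*}^E\leq\max_cw_\kappa(c)\leq a^\chi.$$
Thus (\ref{growth}) yields
\begin{equation}\label{bounds}
\left(S_{1\kappa^*}/a\right)^E\leq\left(S^\kappa_{11}/a\right)^n\leq a^{-E}.
\end{equation}

If $n=0$, then $E>0$, and the first inequality forces $\kappa\equiv\pm1\bmod r$.

If $n>0$, we can make $E/n$ arbitrarily small. Indeed, a $d$--fold cover multiplies $n$ by $d$, and it multiplies the number $E$ of JSJ tori in the non-geometric summands by at most $d$. By residual finiteness, there is a regular cover in which all these tori are covered with degree as large as we like. We then pass to a further standard cover. The second inequality of (\ref{bounds}) now forces $S_{11}^\kappa\leq a$, so again $\kappa\equiv\pm1\bmod r$.

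As $r$ is arbitrary, $\kappa=\pm1$ in both cases.

\subsection{Circle bundles}
It remains to treat $n=E=0$. By our hypothesis, $\tilde M$ is then a circle bundle with nonzero Euler number over a surface of positive genus. Put $\zeta=e^{2\pi\sqrt{-1}/r}$.

Suppose that the genus is at least $2$. By covering first the base and then the fiber, we obtain covers $\tilde M$ with Euler number $\pm4$ whose bases have arbitrarily negative Euler characteristic $\chi$. Substituting $\kappa^*j$ for $j$ in (\ref{plumbing}), we find
$$\sigma\left(\TV(\tilde M)\right)=\Big|\sum_{j=1}^{r-1}S_{1j}^\chi\zeta^{\kappa^*j^2}\Big|^2
=4a^{2\chi}\left(1+2t\cos(6\pi\kappa^*/r)+o(t)\right),$$
where $t=(S_{12}/a)^\chi$ tends to $0$. The same formula with $\kappa^*=1$ gives $\TV(\tilde M)$. By (\ref{fixed}), $3\kappa^*\equiv\pm3\bmod r$. This holds for every $r\geq5$, so $\kappa=\pm1$.

Finally, suppose that the genus is $1$, so that $M$ is a $\mathrm{Nil}$ manifold. Choose $\tilde M$ with Euler number $4e\neq0$. For any prime $r\equiv1\bmod4$ that does not divide $e$, Gauss' formula gives
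$$\TV(\tilde M)=\Big|\sum_{j=1}^{r-1}\zeta^{ej^2}\Big|^2=r+1\pm2\sqrt r.$$
By (\ref{fixed}), $\sigma$ fixes all these square roots. The proof of Theorem \ref{main_manifolds} is complete.

\section{Examples}\label{Sec-examples}

We used lens spaces to prove necessity in Theorem \ref{main_categories}. The first example shows that the theorem remains true if one considers only aspherical manifolds.

\begin{example}[Aspherical pairs with non-conjugate values]
Let $n$ be a level of $\cC$, and let $\kappa\in\Zh^\times\setminus H_\cC$. Membership in $H_\cC$ depends only on $\kappa\bmod n$, so we may assume that $\kappa$ has component $1$ at the primes dividing $n+1$. Take $q\equiv\kappa\bmod n$, and match $L(n,1)$ with $L(n,q)$ as in (\ref{lens_matching}).

In both lens spaces, fiber each solid torus by curves parallel to the meridian of the other. In each solid torus, replace two regular fibers with singular fibers of types $(n+1,n)$ and $(n+1,-n)$. We obtain aspherical graph manifolds $M$ and $N$, with two JSJ pieces each. The new slopes are congruent to $(1,0)$ modulo $n$, so the invariants do not change. By Lemma \ref{lens}(2),
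$$|{\pm M}|_\cC=1\neq|N|_\cC.$$

The matching extends over the new tori. Indeed, $\{\lambda,\mu\}=\{1,\kappa\}$ on each piece, so (\ref{meridian}) has the solutions $x=\pm n(\mu-\lambda)/(n+1)$ in $\Zh$. If $\kappa=\nu^2$, multiply the matching by $\nu^{-1}$, so that it has determinant $1$.

This matching comes from a profinite isomorphism. For every unit $\mu$, the profinite group of an oriented surface with boundary has an automorphism that raises all boundary curves to the power $\mu$, up to conjugacy \cite[Proposition 10.5]{Wil18}. Combined with scaling the fiber and shearing, it realizes any maps of the form (\ref{scales}) on a product block. The resulting isomorphisms descend to the Dehn fillings, and they glue along the JSJ torus after an inner automorphism. So $\ph(M)\cong\ph(N)$. If $\kappa$ is a square, the isomorphism is oriented, by Lemma \ref{determinant}.
\end{example}

\begin{example}[The Fibonacci category]
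The invariant $\TV'_{5,s}$ has dimension field $\Q(\sqrt5)$. By Corollary \ref{main_su2}, it is determined by $\ph(M)$ together with the class $[M]$. On the other hand, Liu exhibits a Hempel pair $M_f$, $M_{f^2}$ of order $5$ that this invariant separates \cite[Section 5]{Liu}. The two facts are consistent. An oriented isomorphism has $\lambda\mu=1$, so by (\ref{meridian}) it can multiply the Seifert invariants only by a square, and neither $2$ nor $-2$ is a square modulo $5$.
\end{example}

\end{document}
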